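\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inn}{int}
\newcommand{\eps}{\varepsilon}

\title{A tight logarithmic trade-off between spread and width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tree decomposition, a vertex that lies in exactly $s$ bags is said to have \emph{spread} $s$. Bodlaender, Groenland, Norin and Rahman [arXiv:2601.04040] proved that graphs of treewidth $k$ have tree decompositions of width at most $(3+\eps)(k+1)$ in which every vertex $v$ has spread $O((d(v)+1)/\eps)$, and that the factor $3$ cannot be lowered. We determine the optimal coefficient of $d(v)+1$, up to an absolute constant factor, for every width from $3k$ upwards.
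\begin{itemize}
\item Width $(3+\eps)k$ is possible with spread $O((d(v)+1)\log(2+1/\eps))$, and width $3k$ is possible with spread $O((d(v)+1)\log(2+k))$.
\item Both logarithms are necessary, already for graphs of maximum degree three. In particular, the infimum $3$ in a problem of Wood is not attained.
\end{itemize}
It follows that both open questions of Bodlaender, Groenland, Norin and Rahman have a negative answer.
\end{abstract}

\section{Introduction}

The width of a tree decomposition limits the number of vertices in a bag. One may also wish to limit the number of bags in which a vertex $v$ occurs, which is called the \emph{spread} of $v$. A bag of bounded size covers only a bounded number of edges at $v$, so the natural goal is spread linear in the degree $d(v)$. This paper determines how the coefficient in such a bound depends on the permitted width.

Wood~\cite{Wood} showed that a graph of treewidth $k$ has a tree decomposition of width at most $14k+13$ in which every vertex $v$ has spread at most $d(v)+1$. He asked for the infimum of the numbers $c$ for which width $(c+o(1))k$ can always be combined with spread $c'(d(v)+1)$, for some constant $c'$. Bodlaender and Groenland~\cite{BG} placed the infimum between $2$ and $3$, and Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} showed that it equals $3$.

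\begin{theorem}[Sections 3 and 4 of~\cite{BGNR}]\label{thm:old}
For each integer $b\ge5$, every graph of treewidth $k$ has a tree decomposition of width at most $(3+8/b)(k+1)$ in which every vertex $v$ has spread at most $2b(d(v)+1)$. On the other hand, for each $s$ there are subcubic graphs of arbitrarily large treewidth $k$ that have no tree decomposition of width at most $3k-8$ and spread at most $s$.
\end{theorem}

Here \emph{subcubic} means of maximum degree at most three. For subcubic graphs and spread $s$, Theorem~\ref{thm:old} puts the width that is needed between $3k-7$ and $3k+O(k/s)$. The two questions that close~\cite{BGNR} ask whether either end of this range is correct.

\begin{problem}[\cite{BGNR}]\label{prob}
\leavevmode
\begin{enumerate}
\item[(a)] Is there a constant $C$ for which width $3\tw(G)+C$ and spread $C$ can be achieved together for all subcubic graphs $G$?
\item[(b)] Is there an $\eps>0$ such that, for every $C$, spread at most $C$ forces width at least $(3+\eps/C)\tw(G)$ for some subcubic graphs $G$ of arbitrarily large treewidth?
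\end{enumerate}
\end{problem}

We show that neither is the case. Our first result replaces the coefficient in Theorem~\ref{thm:old} by a multiple of its logarithm, and it remains valid at width $3k$. Logarithms are to base $2$.

\begin{theorem}\label{thm:upper}
Let $k\ge1$ and $a\ge0$ be integers. Every graph of treewidth at most $k$ has a tree decomposition of width at most $3k+a$ in which every vertex $v$ has spread at most
\[
1+\Bigl(4\log\frac{k+a}{a+1}+9\Bigr)d(v).
\]
\end{theorem}

Taking $a=\lfloor\eps k\rfloor$ gives width at most $(3+\eps)k$ and spread at most $1+(4\log(1+1/\eps)+9)d(v)$. Taking $a=0$ gives width at most $3k$ and spread at most $1+(4\log k+9)d(v)$. Our second result is a matching lower bound.

\begin{theorem}\label{thm:lower}
For all integers $k\ge1$ and $a\ge0$ there is a subcubic graph of treewidth $k$ such that each of its tree decompositions of width at most $3k+a$ has a vertex of spread greater than
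\[
\frac1{300}\log\frac{k}{a+1}.
\]
\end{theorem}

Thus the least $c'$ for which all graphs of treewidth $k$ admit width $3k+a$ together with spread $c'(d(v)+1)$ is
\[
\Theta\Bigl(\log\Bigl(2+\frac{k}{a+1}\Bigr)\Bigr),
\]
uniformly in $k\ge1$ and $a\ge0$. No constant $c'$ suffices for width $(3+o(1))k$, so the infimum in Wood's problem is not attained. Solving for the width instead, we find that the excess over $3k$ is linear in $k$ and decays exponentially in the spread. This settles both parts of Problem~\ref{prob}.

\begin{corollary}\label{cor}
Let $s\ge40$ be an integer. Every subcubic graph of treewidth $k\ge1$ has a tree decomposition of spread at most $s$ and width at most $3k+2^{-(s-40)/12}k$. For every $k\ge2^{300s}$ there is a subcubic graph of treewidth $k$ for which spread at most $s$ forces width at least $3k+\lfloor2^{-300s}k\rfloor$.
\end{corollary}

\begin{proof}
Let $\eps=2^{-(s-40)/12}\le1$. Theorem~\ref{thm:upper} with $a=\lfloor\eps k\rfloor$ gives spread at most $28+12\log(2/\eps)=s$. For the second statement, use Theorem~\ref{thm:lower} with $a=\lfloor2^{-300s}k\rfloor-1$.
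\end{proof}

\paragraph*{Related work: bounded spread and shallow decompositions.}
Ding and Oporowski~\cite{DO} were the first to obtain spread linear in the degree, with width exponential in $k$ and a coefficient doubly exponential in $k$. If the width may depend on the maximum degree $\Delta$, then spread $2$ is possible with width $O(k\Delta^2)$, as shown by Bodlaender~\cite{Domino}. Distel, Kaul, Kaul and Wood~\cite{DKKW} recently proved that this bound is tight, and that width $O(k\Delta)$ is possible with spread $2^{O(k)}$. These results concern widths well above $3k$. Near $3k$, Theorem~\ref{thm:old} gives the best earlier bounds that we know of.

The factor $3$ is also familiar from parallel algorithms: a tree decomposition of width $k$ can be turned into one of width $3k+2$ whose depth is logarithmic in the number of vertices~\cite{NC,BH}. Our upper bound borrows the underlying idea of cutting a tree into pieces with at most two attachments. The form that we use, Lemma~\ref{lem:halve}, is standard and appears in essence in~\cite{CRS}. Separators whose components attach to at most two bags are also used in~\cite{DKKW}. Our lower bound uses the argument of~\cite{BGNR} for finding a bag that cuts a long grid three times, and the degree reduction of Markov and Shi~\cite{MS}.

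\section{Preliminaries}

Graphs are finite and simple. We write $[\alpha,\beta]$ for the set of integers from $\alpha$ to $\beta$, and $[n]=[1,n]$. For a vertex set $C$, the set of vertices outside $C$ with a neighbour in $C$ is $N(C)$.

Let $T$ be a tree with a \emph{bag} $B_t\subseteq V(G)$ at each node $t$, and let $T_v$ be the subgraph of $T$ induced by the nodes whose bags contain $v$. We call $(T,(B_t))$ a \emph{tree decomposition} of $G$ if every $T_v$ is non-empty and connected, and $T_u$ meets $T_v$ whenever $uv\in E(G)$. Empty bags are allowed. Its \emph{width} is $\max_t|B_t|-1$, and $\tw(G)$ is the least possible width. The spread of $v$ is $|V(T_v)|$, and the spread of the decomposition is the largest spread of a vertex.

We use two standard facts throughout. Every clique is contained in a bag. If $Z$ induces a connected subgraph of $G$, then the nodes whose bags meet $Z$ form a subtree of $T$.

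Suppose that $T$ is rooted. The \emph{depth} of a node is its distance from the root. A node counts as its own ancestor and descendant, and $D(t)$ denotes the set of descendants of $t$. The \emph{depth} of a vertex $v$ of $G$ is the least depth of a node of $T_v$. Since the subtrees of adjacent vertices meet, we have the following.

\begin{observation}\label{obs:depth}
If a vertex has depth $j$ and spread at most $s$, then its neighbours have depth at most $j+s-1$.
\end{observation}

The next lemma will bound the treewidth of all our examples.

\begin{lemma}[Folklore]\label{lem:sweep}
Let $(F,(X_f))$ be a tree decomposition of a graph $G'$ with bags of size at most $m$. Let $G$ arise from $G'$ by adding, for each $ff'\in E(F)$, a matching between $X_f\setminus X_{f'}$ and $X_{f'}\setminus X_f$. Then $G$ has a tree decomposition of width at most $m$ in which every $X_f$ is a bag.
\end{lemma}

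\begin{proof}
Consider an edge $ff'$. Start with $X_f$ and remove the unmatched vertices of $X_f\setminus X_{f'}$. Then, for each matching edge in turn, first add its end in $X_{f'}$ and then remove its end in $X_f$. Each set in this sequence has at most $m+1$ elements, and the last one is contained in $X_{f'}$. Subdivide $ff'$ and use these sets, in order, as the new bags.
\end{proof}

\section{Logarithmic spread from width $3k$ upwards}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. Wood~\cite{Wood} builds a decomposition from the root down, and controls the spread by giving each vertex a new neighbour whenever it is passed to a child bag. In~\cite{BG,BGNR} the vertices take turns, with about $\eps k$ of them served in each step, so a vertex waits about $1/\eps$ steps. We instead select a neighbour for every waiting vertex at once, but postpone placing the selected vertices in a bag. First we separate them from each other by repeated halving. After logarithmically many steps each branch holds at most $a$ of them, and then they all fit.

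Fix a tree decomposition $(F,(X_f))$ of $G$ of width at most $k$. After contracting edges of $F$ whose ends have equal bags, we have $|X_f\cap X_{f'}|\le k$ for all $ff'\in E(F)$. An edge of $F$ \emph{leaves} a subtree $R$ if it has exactly one end in $R$. A \emph{region} is a subtree with at most two leaving edges. For a region $R$, let $\partial R$ be the union of the sets $X_f\cap X_{f'}$ over its leaving edges $ff'$, and let
\[
\inn(R)=\{v\in V(G):F_v\subseteq R\}.
\]
If $u\in N(\inn(R))$, then $F_u$ meets $R$ without being contained in it, so $F_u$ contains a leaving edge. Hence
\begin{equation}\label{eq:boundary}
N(\inn(R))\subseteq\partial R\qquad\text{and}\qquad|\partial R|\le2k.
\end{equation}

To \emph{split} $R$ at a node $f$ of $R$ is to replace it by the components of $R-f$, of which there may be none. The split is \emph{legal} if all these components $R'$ are regions. The sets $\inn(R')$ then partition $\inn(R)\setminus X_f$, and no edge of $G$ joins two of them.

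\begin{lemma}\label{lem:halve}
Let $R$ be a region and $W\subseteq V(G)$. One can split $R$ legally, and then split each resulting region legally, so that every region $R''$ obtained in the second round satisfies $|W\cap\inn(R'')|\le\frac12|W\cap\inn(R)|$.
\end{lemma}

\begin{proof}
Place a token on one node of $F_w$ for each $w\in W\cap\inn(R)$. The tree $R$ has a node $c$ such that each component of $R-c$ carries at most half of the tokens. It suffices to arrange that no final region contains $c$.

If $R$ has at most one leaving edge, let $f=c$. Otherwise, consider the path of $R$ between the ends of the two leaving edges, and let $f$ be its node nearest to $c$. Each component of $R-f$ has one edge to $f$ and at most one other leaving edge. So the split at $f$ is legal, and in particular every region has a legal split. If $f\ne c$, then the component containing $c$ avoids the path and has just one leaving edge, so it can be split legally at $c$. All other components are split in any legal way.
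\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A \emph{task} is a pair $(R,C)$, where $R$ is a region, $C\subseteq\inn(R)$ and $|\inn(R)\setminus C|\le a$. By~\eqref{eq:boundary},
\begin{equation}\label{eq:task}
N(C)\subseteq\partial R\cup(\inn(R)\setminus C),\qquad\text{so}\qquad|N(C)|\le2k+a.
\end{equation}
We grow a rooted tree $T$ with a task $(R_t,C_t)$ at each node $t$, starting with $(F,V(G))$. At each node we choose a set $U_t\subseteq C_t$ and put $B_t=N(C_t)\cup U_t$. A node $t$ with task $(R,C)$ is processed in one of two ways.
\begin{itemize}
\item A \emph{splitting step} uses a legal split of $R$ at a node $f$. We put $U_t=C\cap X_f$, and give $t$ a child with task $(R',C\cap\inn(R'))$ for each component $R'$ of $R-f$. By~\eqref{eq:task}, $|B_t|\le3k+a+1$.
\item An \emph{insertion step} uses a set $W\supseteq\inn(R)\setminus C$ with $|W\cap\inn(R)|\le a$. We put $U_t=C\cap W$, and give $t$ a single child with task $(R,C\setminus W)$. Here $B_t\subseteq\partial R\cup(W\cap\inn(R))$, so $|B_t|\le2k+a$.
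\end{itemize}
In both cases the pairs given to the children are indeed tasks.

The steps are grouped into phases. Let $\lambda=\lfloor\log\frac{k+a}{a+1}\rfloor+2$ and $m=2\lambda+1$. When a phase begins at a node with task $(R,C)$, we select for every $v\in N(C)$ a neighbour of $v$ in $C$. Let $W$ consist of the selected vertices together with $\inn(R)\setminus C$. Then $|W|\le2k+2a$. We perform $2\lambda$ generations of splitting steps, applying Lemma~\ref{lem:halve} with this $W$ a total of $\lambda$ times in each branch. Each resulting task $(R',C')$ has $C'=C\cap\inn(R')$, so $\inn(R')\setminus C'\subseteq W$. Moreover,
\[
|W\cap\inn(R')|\le(2k+2a)2^{-\lambda}<a+1.
\]
We may therefore perform an insertion step with $W$ at each of these tasks, and begin a new phase at its child. Phases thus begin exactly at the nodes whose depth is divisible by $m$. The process terminates because splitting makes regions smaller.

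We check that $(T,(B_t))$ is a tree decomposition. Each set $C_t$ is partitioned into $U_t$ and the sets $C_{t'}$ of the children $t'$ of $t$, and there are no edges between the sets of different children. Consequently, each vertex $v$ belongs to $U_t$ for exactly one node $t=\tau(v)$, and $v\in C_t$ if and only if $t$ is an ancestor of $\tau(v)$. Also, if $uv\in E(G)$, then one of $\tau(u),\tau(v)$ is an ancestor of the other. It follows that $v\in N(C_t)$ if and only if $t$ is both a proper descendant of $\tau(v)$ and an ancestor of $\tau(u)$ for some neighbour $u$ of $v$. So $T_v$ consists of $\tau(v)$ and the paths from $\tau(v)$ to $\tau(u)$, over all neighbours $u$ with $\tau(u)\in D(\tau(v))$. Hence $T_v$ is a subtree and every edge is covered. The width is at most $3k+a$.

It remains to count the nodes $t\ne\tau(v)$ of $T_v$. We claim that each such $t$ is an ancestor of $\tau(u')$, at distance at most $2m-2$, for some neighbour $u'$ of $v$. Take a neighbour $u$ with $\tau(u)\in D(t)$. If $\tau(u)$ is at distance less than $m$ from $t$, take $u'=u$. Otherwise a phase begins at a node $t'$ on the path from $t$ to $\tau(u)$, at distance at most $m-1$ from $t$. As $v\in N(C_{t'})$, this phase selects a neighbour $u'\in C_{t'}$ of $v$. The vertex $u'$ is placed during this phase, at the latest by an insertion step, so $\tau(u')$ is at most $m-1$ levels below $t'$. This proves the claim.

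Each neighbour of $v$ therefore accounts for at most $2m-1=4\lambda+1$ nodes, and
\[
|V(T_v)|\le1+(4\lambda+1)d(v)\le1+\Bigl(4\log\frac{k+a}{a+1}+9\Bigr)d(v).\qedhere
\]
\end{proof}

\section{Chains of cliques with binary trees attached}\label{sec:gadget}

The lower bound of~\cite{BGNR} finds a bag that cuts a long grid in three places. To go beyond $3k$, we have to force many further vertices into such a bag. For this we attach binary trees to long chains of cliques. Suppose that the root of such a tree appears near the root of a decomposition of spread $s$. On the way down to the cliques where the tree is attached, the number of vertices that it forces into a bag then doubles every $s$ levels.

This section shows that the roots of the trees cannot almost all appear early. Section~\ref{sec:lower} builds a larger graph in which they are forced to do so.

Fix positive integers $s,n,b$ with
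\begin{equation}\label{eq:param}
\sqrt n\le b\le2^{-45s}n,
\end{equation}
and put
\[
q=\lceil\log(4n)\rceil,\qquad\ell=2^q,\qquad h=(q+1)s,\qquad M=2^{20s},\qquad J=2^{21s}b.
\]
By~\eqref{eq:param} we have $n\ge2^{90s}$, and so $h\le(\log n+4)(\log n)/90\le\sqrt n/100$. We record that
\begin{equation}\label{eq:sizes}
MJ\le n/16,\qquad100h\le b<n,\qquad3n+b<4(n-MJ)<4n\le\ell.
\end{equation}

Let $F$ be the following subcubic tree. Take a path on $M$ nodes, the \emph{spine}, and $M$ further disjoint paths, the \emph{arms}. The nodes of each arm are numbered $1,\dots,J\ell$ in order. Join node $J\ell$ of the $i$th arm to the $i$th node of the spine. For $p\in[J]$, the $p$th \emph{segment} of an arm consists of its nodes $(p-1)\ell+1,\dots,p\ell$. The graph $H$ is built on $F$ as follows.
\begin{itemize}
\item Take disjoint cliques $Q_x$ for $x\in V(F)$. Here $|Q_x|=n-MJ$ if $x$ is on the spine, and $|Q_x|=n-p$ if $x$ is in the $p$th segment of an arm.
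\item For each $xy\in E(F)$, add a matching of size $\min\{|Q_x|,|Q_y|\}$ between $Q_x$ and $Q_y$.
\item For each segment $\sigma$, add a complete binary tree $Y_\sigma$ with $\ell$ leaves and root $w_\sigma$. For $j\in[\ell]$, join its $j$th leaf from the left to one vertex of $Q_x$, where $x$ is the $j$th node of $\sigma$.
\end{itemize}
The $MJ$ roots $w_\sigma$ are the \emph{terminals} of $H$. The clique sizes leave just enough room to carry each terminal from the spine to its segment.

\begin{lemma}\label{lem:Hwidth}
The graph $H$ has a tree decomposition of width at most $n+q$ in which some bag contains all terminals.
\end{lemma}

\begin{proof}
For $x$ on the spine, let $X_x$ consist of $Q_x$ and all terminals. For $x$ in the $p$th segment $\sigma$ of an arm, let $X_x$ consist of $Q_x$, the terminals of the first $p$ segments of that arm, and the path of $Y_\sigma$ from $w_\sigma$ to the leaf attached to $Q_x$. These sets have size at most $n+q$ and form a tree decomposition, indexed by $F$, of $H$ without the matchings. Now apply Lemma~\ref{lem:sweep}.
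\end{proof}

The following lemma is the core of the lower bound.

\begin{lemma}\label{lem:gadget}
Let $(T,(B_t))$ be a rooted tree decomposition of $H$ with bags of size at most $3n+b$, in which all vertices of the trees $Y_\sigma$ have spread at most $s$. Then more than $b$ terminals have depth greater than $s$.
\end{lemma}

\begin{proof}
Call a segment $\sigma$ \emph{active} if $w_\sigma$ has depth at most $s$. Assume for a contradiction that at most $b$ segments are not active. For each $x\in V(F)$ choose a node $\phi(x)$ of $T$ whose bag contains $Q_x$. For a segment $\sigma$, let $A_\sigma=V(Y_\sigma)\cup\bigcup_{x\in\sigma}Q_x$. These sets are pairwise disjoint.

\begin{claim}\label{cl:double}
Let $\sigma$ be active, let $g\in[0,q]$, and let $u$ be a node of depth at least $(g+1)s$ with $\phi(\sigma)\subseteq D(u)$. Then $|B_u\cap A_\sigma|\ge2^g$. In particular, every node $u$ with $\phi(\sigma)\subseteq D(u)$ has depth less than $h$.
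\end{claim}

\begin{proof}
Let $y$ be one of the $2^g$ vertices at distance $g$ from $w_\sigma$ in $Y_\sigma$. By Observation~\ref{obs:depth}, $y$ has depth at most $(g+1)s$, so it lies in $B_u$ or in the bag of a node outside $D(u)$. Follow $Y_\sigma$ from $y$ down to a leaf, and continue to the neighbour of that leaf in a clique $Q_x$. This path ends in $B_{\phi(x)}$, and $\phi(x)\in D(u)$, so it meets $B_u$. The $2^g$ paths so obtained are disjoint and lie in $A_\sigma$. The last assertion follows by taking $g=q$, since $2^q>3n+b$.
\end{proof}

Say that an edge $xy$ of $F$ \emph{crosses} a node $t$ of $T$ if $t$ lies on the path from $\phi(x)$ to $\phi(y)$, ends included. In that case $B_t$ contains an end of every matching edge between $Q_x$ and $Q_y$, so
\begin{equation}\label{eq:cross}
|B_t\cap(Q_x\cup Q_y)|\ge\min\{|Q_x|,|Q_y|\}\ge n-MJ.
\end{equation}
By~\eqref{eq:sizes}, no four pairwise disjoint edges cross $t$. By K\H{o}nig's theorem, the edges crossing $t$ can be covered by three nodes of $F$. Hence $t$ is crossed by at most nine edges in total, by edges of at most three arms, and by at most six edges of any one arm.

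\begin{claim}\label{cl:far}
There is an arm none of whose edges crosses a node of depth less than $4s$.
\end{claim}

\begin{proof}
The union of the paths from $\phi(x)$ to $\phi(y)$, over all $xy\in E(F)$, is a subtree $T'$ of $T$. Each node is on at most nine of these paths, so $T'$ has maximum degree at most $18$. Its nodes of depth less than $4s$ are at distance less than $4s$ from its highest node. There are thus at most $\sum_{i=0}^{4s-1}18^i<32^{4s}/3=M/3$ of them, and each rules out at most three arms.
\end{proof}

Fix such an arm and identify its nodes with $[J\ell]$. From now on we consider only segments of this arm. Let $P$ be the set of nodes of depth less than $h$ that are ancestors of $\phi(1)$ or of $\phi(J\ell)$. It has at most two nodes of each depth. Delete from the arm all edges that cross a node of $P$. At most $12h$ edges are deleted, and we call the remaining components \emph{intervals}.

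A segment is \emph{good} if it is active, is neither the first nor the last segment, and lies in one interval together with both neighbouring segments. Otherwise it is \emph{bad}. A deleted edge spoils at most three segments, so the number of bad segments is at most $b+2+36h\le2b$. Let $I_1,\dots,I_m$ be the intervals that contain a good segment, in increasing order. Let $c_i$ be the number of good segments in $I_i$, and put
\[
z_i=3b+c_1+\dots+c_i\qquad(0\le i\le m).
\]
Then $z_0=3b$ and $z_m\ge J$. We will show that the numbers $z_i$ cannot grow this much.

Consider $I_i=[\alpha,\beta]$. No edge of $I_i$ crosses a node of $P$, so $\phi(I_i)$ lies in one component of $T-P$. As $P$ is non-empty and closed under taking ancestors, this component has node set $D(u_i)$ for a node $u_i$ whose parent is in $P$. Let $h_i$ be the depth of $u_i$. By Claim~\ref{cl:double}, $h_i<h$. Since $u_i\notin P$, neither $\phi(1)$ nor $\phi(J\ell)$ lies in $D(u_i)$. So $\alpha>1$ and $\beta<J\ell$. The edges $\{\alpha-1,\alpha\}$ and $\{\beta,\beta+1\}$ were deleted, so they cross nodes of $P$, and therefore
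\begin{equation}\label{eq:outside}
\phi(\alpha-1),\ \phi(\beta+1)\notin D(u_i).
\end{equation}
In particular, $\{\alpha-1,\alpha\}$ crosses both $u_i$ and its parent. Claim~\ref{cl:far} gives $h_i\ge4s$. For a given value of $h_i$ there are at most two candidates for the parent, each crossed by at most six edges of the arm. To summarise,
\begin{equation}\label{eq:levels}
4s\le h_i<h\text{ for all }i,\quad\text{and each value is taken by at most $12$ of the }h_i.
\end{equation}
Put $g_i=\lfloor h_i/s\rfloor-1$, so that $3\le g_i\le q$.

\begin{claim}\label{cl:slow}
For every $i\in[m]$ we have $c_i\le2+3z_i2^{-g_i}$.
\end{claim}

\begin{proof}
Write $I_i=[\alpha,\beta]$. Take the largest $j\in[0,h-h_i]$ for which some node $u\in D(u_i)$ of depth $h_i+j$ satisfies $\phi([\alpha+j,\beta-j])\subseteq D(u)$, and fix this $u$. The value $j=0$ qualifies, so $j$ exists. Since $j\le h<\ell$, the good segments of $I_i$ lie in
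\[
[\alpha+\ell,\beta-\ell]\subseteq[\alpha+j+1,\beta-j-1].
\]
They are therefore mapped into $D(u)$, and Claim~\ref{cl:double} shows that $h_i+j<h$.

We find three disjoint edges that cross $u$. By~\eqref{eq:outside}, some edge $e_1$ within $[\alpha-1,\alpha+j]$ has exactly one end mapped into $D(u)$, and so does some edge $e_3$ within $[\beta-j,\beta+1]$. Both cross $u$. Some edge $e_2$ within $[\alpha+j+1,\beta-j-1]$ also crosses $u$. Otherwise this whole range would be mapped into $D(u')$ for one child $u'$ of $u$, contrary to the choice of $j$.

The segment containing $\beta+1$ is bad, and every earlier segment is either bad or is a good segment of one of $I_1,\dots,I_i$. Its index is therefore at most $2b+c_1+\dots+c_i=z_i-b$. So the six cliques at the ends of $e_1,e_2,e_3$ have size at least $n-z_i+b$. By~\eqref{eq:cross}, together they contain at least $3(n-z_i+b)$ vertices of $B_u$.

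No good segment of $I_i$ contains an end of $e_1$ or $e_3$, and at most two contain an end of $e_2$. For each remaining good segment $\sigma$ of $I_i$, the set $A_\sigma$ avoids the six cliques, and by Claim~\ref{cl:double} it contains at least $2^{g_i}$ vertices of $B_u$. Hence
\[
3n+b\ge|B_u|\ge3(n-z_i+b)+(c_i-2)2^{g_i},
\]
which gives $(c_i-2)2^{g_i}\le3z_i$.
\end{proof}

By Claim~\ref{cl:slow},
\[
\frac{c_i}{z_i}\le\frac2{3b}+3\cdot2^{-g_i}\le\frac12.
\]
Since $1-\xi\ge4^{-\xi}$ for $0\le\xi\le1/2$, we get $z_{i-1}/z_i=1-c_i/z_i\ge4^{-c_i/z_i}$. By~\eqref{eq:levels} we have $m\le12h$, and each value is taken by at most $12s$ of the $g_i$. Thus
\[
\log\frac{z_m}{z_0}\le2\sum_{i=1}^m\frac{c_i}{z_i}\le\frac{16h}{b}+72s\sum_{g\ge3}2^{-g}\le1+18s.
\]
So $J\le z_m\le6b\cdot2^{18s}<2^{21s}b=J$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We keep the parameters of Section~\ref{sec:gadget} and put $L=\ell^5$. The graph $G_0$ is defined as follows.
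\begin{itemize}
\item Take $n$ disjoint paths $v_{i,1}v_{i,2}\cdots v_{i,L}$ for $i\in[n]$, called \emph{rows}. Write $V_x=\{v_{i,x}:i\in[n]\}$.
\item For each $x\in[L]$, add a clique $K_x$ on $n$ new vertices and a perfect matching between $K_x$ and $V_x$.
\item For each $x\in[L]$, add a copy $H_x$ of $H$ and identify its terminals, one to one, with $v_{1,x},\dots,v_{MJ,x}$.
\item Add a complete binary tree $Y$ with $L$ leaves, and join its $x$th leaf from the left to $v_{n,x}$.
\end{itemize}
Call a vertex \emph{light} if it lies in a row, in $Y$, or in a copy of some $Y_\sigma$. Light vertices have degree at most five.

\begin{lemma}\label{lem:G0width}
We have $\tw(G_0)\le n+5q+1$.
\end{lemma}

\begin{proof}
Take a path with nodes $1,\dots,L$. The bag at $x$ consists of $V_x$ and the $5q+1$ vertices on the path of $Y$ from its root to its $x$th leaf. Attach to node $x$ a leaf with bag $K_x$. Lemma~\ref{lem:sweep} lets us add the row edges and the matchings between $K_x$ and $V_x$, with width at most $n+5q+1$. Finally, for each $x$ take the decomposition of $H_x$ from Lemma~\ref{lem:Hwidth}, and join a node whose bag contains all terminals to node $x$.
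\end{proof}

In the next proof we first find a bag that cuts every row three times, by adapting the argument in Section~4 of~\cite{BGNR}. Such a bag has little room for vertices of the cliques $K_x$. This makes its cuts almost vertical, so that it comes close to almost all terminals of one copy of $H$.

\begin{lemma}\label{lem:frame}
Every tree decomposition of $G_0$ with bags of size at most $3n+b$ has a light vertex of spread greater than $s$.
\end{lemma}

\begin{proof}
Suppose that $(T,(B_t))$ is a counterexample, and root $T$ at a node whose bag contains the root of $Y$. The sets $Z_x=V_x\cup K_x$ are disjoint and connected. A node \emph{sees} $x\in[L]$ if its bag meets $Z_x$, and a set of nodes sees $x$ if one of its members does. By~\eqref{eq:sizes}, each node sees fewer than $\ell$ indices.

The nodes that see $x$ form a subtree. Let $\psi(x)$ be its highest node, and let $P_x$ be the path from the root to $\psi(x)$. We apply Observation~\ref{obs:depth} along the path through $Y$ to $v_{n,x}$, and find that $P_x$ has at most $(5q+1)s\le5h\le n$ nodes. So $P_x$ sees fewer than $n\ell\le\ell^2/4$ indices.

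Let $P$ be the union of the paths $P_x$ over the first $\ell$ and the last $\ell$ indices $x$. Then $P$ sees fewer than $\ell^3$ indices. Divide $[L]$ into $\ell^3$ blocks of $\ell^2$ consecutive indices, and take a block $I$ in which $P$ sees no index. The set $\bigcup_{x\in I}Z_x$ is connected, so the nodes that see an index in $I$ lie in a single component of $T-P$. This component has node set $D(u)$ for some $u$.

Choose $y\in I$ with $\psi(y)$ as deep as possible, and then choose $y'\in I$ not seen by $P_y$. Neither of $\psi(y),\psi(y')$ is an ancestor of the other. Their lowest common ancestor $t$ lies in $D(u)$ and sees neither $y$ nor $y'$. Choose also $x_1\le\ell$ and $x_4>L-\ell$ not seen by $t$, and write $\{y,y'\}=\{x_2,x_3\}$ with $x_2<x_3$. Since $P$ sees the first and last $\ell$ indices, we have $x_1<x_2<x_3<x_4$.

The \emph{side} of a vertex $v\notin B_t$ is the component of $T-t$ that contains $T_v$. All vertices of a connected set that avoids $B_t$ have the same side. The sides of $Z_{x_2}$ and $Z_{x_3}$ contain different children of $t$. The side of $Z_{x_1}$ and of $Z_{x_4}$ is the one containing the root, because $\psi(x_1)$ and $\psi(x_4)$ lie in $P$. So for $j=1,2,3$, every row has a vertex of $B_t$ strictly between $V_{x_j}$ and $V_{x_{j+1}}$. This accounts for $3n$ vertices, and at most $b$ vertices of $B_t$ lie outside the rows.

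As $b<n$, each set $K_x\setminus B_t$ is a non-empty clique and so has a side. These sides differ for $x=x_1$ and $x=x_2$, and hence they differ for two consecutive indices $x$ and $x+1$. There are $n$ disjoint four-vertex paths from $K_x$ to $K_{x+1}$, with middle edges $v_{i,x}v_{i,x+1}$. Each of them meets $B_t$, and at most $b$ of them have an end in $B_t$. Thus $B_t$ contains $v_{i,x}$ or $v_{i,x+1}$ for all but at most $b$ values of $i$.

Now root $T$ at $t$ instead. By Observation~\ref{obs:depth}, all but at most $b$ terminals of $H_x$ have depth at most $s$. Intersecting every bag with $V(H_x)$ gives a rooted tree decomposition of $H_x$ that contradicts Lemma~\ref{lem:gadget}.
\end{proof}

It remains to lower the maximum degree. The following is the theorem of Markov and Shi~\cite{MS}, supplemented by a bound on the sizes of the branch sets. A short proof is given in the appendix.

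\begin{lemma}\label{lem:cubic}
For every graph $G_0$ there are a subcubic graph $G_1$ with $\tw(G_1)\le\tw(G_0)+1$ and a partition of $V(G_1)$ into non-empty connected sets $S_v$, for $v\in V(G_0)$, with the following properties. For each $uv\in E(G_0)$ some edge joins $S_u$ to $S_v$, and $|S_v|\le\max\{1,d_{G_0}(v)-2\}$ for each $v$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is a subcubic graph $G_2$ of treewidth exactly $k$, since subcubic graphs have unbounded treewidth and deleting a vertex lowers the treewidth by at most one. Let
\[
r=\Bigl\lfloor\frac1{300}\log\frac{k}{a+1}\Bigr\rfloor.
\]
It suffices to force spread at least $r+1$. If $r\le0$, then $G_2$ does this. So assume that $r\ge1$, and put
\[
s=3r,\qquad n=k-\lceil\sqrt k\rceil,\qquad b=3\lceil\sqrt k\rceil+a+1.
\]
We have $k\ge2^{100s}(a+1)$. Hence $n\ge k/2$, and both $\sqrt k$ and $a+1$ are at most $2^{-50s}k$. It follows that
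\[
\sqrt n\le b\le7\cdot2^{-50s}k\le2^{-45s}n,
\]
which is~\eqref{eq:param}. Build $G_0$ with these parameters, and let $G_1$ be given by Lemma~\ref{lem:cubic}. By Lemma~\ref{lem:G0width}, and since $k\ge2^{300}$,
\[
\tw(G_1)\le n+5q+2\le n+5\log k+17\le k.
\]
So the disjoint union $G$ of $G_1$ and $G_2$ is subcubic and has treewidth $k$.

Suppose that $(T,(B_t))$ is a tree decomposition of $G$ of width at most $3k+a$ and spread at most $r$. The sets $\{v\in V(G_0):S_v\cap B_t\ne\emptyset\}$ form a tree decomposition of $G_0$ with bags of size at most $3k+a+1=3n+b$. A light vertex $v$ has $|S_v|\le3$, so its spread is at most $3r=s$. This contradicts Lemma~\ref{lem:frame}.
\end{proof}

\section{Conclusion}

For width $3k+a$, the best coefficient in a bound on the spread that is linear in the degree has order $\log(2+k/(a+1))$. We end with a remark on computation and some questions.

\paragraph*{Computing the decomposition.}
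Given a tree decomposition $(F,(X_f))$ of width at most $k$, the construction of Section~\ref{sec:upper} runs in polynomial time. Each node of $F$ is used for exactly one splitting step, and each insertion step is followed by a splitting step. The output therefore has at most $2|V(F)|$ bags. The only separators that have to be found are weighted centroids of subtrees of $F$.

\paragraph*{Sharper forms of the trade-off.}
We have not optimised the constants. For subcubic graphs, our results place the coefficient of $\log(k/(a+1))$ in the optimal spread between $1/300$ and $12$. Our examples also leave the following questions open.
\begin{itemize}
\item The lower bound involves only vertices of small degree. Are there an absolute constant $C$ and a function $f$ such that width $(3+\eps)k$ can always be combined with spread at most $C\,d(v)+f(\eps)$?
\item The examples contain large clique minors. What is the corresponding trade-off for planar graphs?
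\end{itemize}

\appendix

\section{Proof of the degree reduction}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Start with a tree decomposition of $G_0$ of minimum width. For each edge $e=uv$, attach a new leaf $f_e$ with bag $\{u,v\}$ to an original node whose bag contains $u$ and $v$. Then replace each node of degree greater than three by a path of nodes with the same bag, giving one of its former neighbours to each. The result is a tree decomposition $(F,(X_f))$ of the same width, in which $F$ is subcubic and every $f_e$ is a leaf.

Define a graph on the pairs $(v,f)$ with $v\in X_f$. Join $(v,f)$ to $(v,f')$ whenever $ff'\in E(F)$, and join $(u,f_e)$ to $(v,f_e)$ for each edge $e=uv$ of $G_0$. This graph is subcubic. Lemma~\ref{lem:sweep}, applied to the disjoint bags $X_f\times\{f\}$, shows that its treewidth is at most $\tw(G_0)+1$. The set $S_v$ of pairs with first coordinate $v$ induces a tree. Exactly $d_{G_0}(v)$ edges leave $S_v$, one to $S_u$ for each neighbour $u$ of $v$.

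As long as some $S_v$ with $|S_v|\ge2$ contains a vertex of degree at most two in the current graph, contract an edge of the tree on $S_v$ at that vertex. This keeps the graph subcubic, does not increase its treewidth, and preserves the stated properties of the sets $S_v$. Let $G_1$ be the final graph. If $|S_v|\ge2$, then all vertices of $S_v$ have degree three in $G_1$. Summing their degrees gives $3|S_v|=2(|S_v|-1)+d_{G_0}(v)$, so $|S_v|=d_{G_0}(v)-2$.
\end{proof}

\end{document}
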